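# Almost sure behavior for the meetings of several walkers in a transient random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many independent walkers can meet infinitely often in a common i.i.d. environment on $\mathbb Z$, for every environment that makes them transient. Let $\rho$ be the ratio of the left and right jump probabilities, the walkers being transient to the right. Any number of walkers meet infinitely often if $E\rho^2\ge1$, while three do and four do not if $E\rho^2<1$. No ellipticity, moment or non-lattice condition is needed. For elliptic environments we also find the almost sure size of the largest gatherings. It is given by an exact constant in the zero-speed regime and by an integral test in the ballistic regime. The proofs rest on the renewal structure of the valleys and on the exponential functionals of their bottoms.

## 1. Introduction

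Let $\omega=(\omega_x)_{x\in\mathbb Z}$ be i.i.d. random variables in $(0,1)$, with law $P$. Given $\omega$, let $X^1,X^2,\dots$ be independent Markov chains that jump from $x$ to $x+1$ with probability $\omega_x$ and to $x-1$ otherwise. We write $P_\omega$ for their quenched law and $\mathbb P$ for the annealed law. Put $\rho_x:=(1-\omega_x)/\omega_x$ and $\rho:=\rho_0$. The potential $V$ is defined by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$.

**We assume throughout that the walkers are transient to $+\infty$.** This holds when $E\log\rho<0$, and their speed is positive if and only if $E\rho<1$ (Solomon [21]). When it exists, $\kappa>0$ denotes the solution of $E\rho^\kappa=1$. We say that $d$ walkers *meet* at time $n$ if $X^1_n=\dots=X^d_n$.

In a constant environment, three walkers meet infinitely often and four do not, a fact that goes back to Dvoretzky and Erdős [8]. Multiple collisions have since been studied on many graphs, see Barlow, Peres and Sousi [1] and, more recently, [3, 4]. In a random environment the valleys of $V$ can bring walkers together. In Sinai's recurrent regime any number of walkers meet infinitely often, see Gantert, Kochler and Pène [12] and Devulder, Gantert and Pène [5].

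For transient walkers, the closest earlier result is that of Devulder, Gantert and Pène [6]. Under regularity assumptions, they prove that arbitrarily many walkers meet infinitely often when $0<\kappa<1$. A single valley then holds a walker for a positive fraction of the elapsed time. This is no longer true for $\kappa\ge1$. To our knowledge, the number of walkers that meet infinitely often had not been determined in that range, which contains the whole ballistic regime. We settle this problem by adapting the method that Véchambre [23] developed for the extreme values of the local time of a diffusion in a Lévy potential.

### 1.1. Main results

**Theorem 1.1.** *Let $d\ge2$ walkers start from sites of the same parity.*

1. *If $E\rho^2\in[1,+\infty]$, then for every $d$ they $\mathbb P$-a.s. meet infinitely often.*
2. *If $E\rho^2<1$, then $\mathbb P$-a.s. they meet infinitely often when $d\le3$, and finitely often when $d\ge4$.*

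The transition is thus at $\kappa=2$, inside the ballistic regime, and the critical case belongs to the first alternative.

**Example.** Let $\omega_0$ have law Beta$(a,b)$ with $a>b$. Then four walkers meet infinitely often if and only if $a-b\le2$.

We next let the number of walkers grow with time. Start all of them at $0$ and put
$$K_n:=\sup\{k:\ X^1_n=\dots=X^k_n\}.$$
By Theorem 1.1, $\limsup K_n=3$ when $E\rho^2<1$. For the other case we assume:

**(H)** $\log\rho$ is bounded, and $E\rho^\kappa=1$ for some $\kappa\in(0,2]$.

Under (H), let $\alpha<1$ and $1/\beta>1$ be the smallest and largest points of the support of $\rho$, and let
$$q:=\frac{(1+\max(\alpha,\beta))(1-\alpha)(1-\beta)}{1-\alpha\beta}\in(0,1).$$

**Theorem 1.2.** *Under* (H) *with $\kappa\le1$,*
$$\mathbb P\text{-a.s.}\qquad \limsup_{n\to\infty}\frac{K_n}{\log n}=\frac1{\log(1/q)}.$$

**Theorem 1.3.** *Assume* (H) *with $1<\kappa\le2$, and let $f\ge2$ be non-decreasing. The event $\{K_n\ge f(n)$ infinitely often$\}$ has probability $0$ or $1$ according as the following integral converges or diverges:*
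$$\int^{\infty}\frac{dt}{t\,(f(t)\log f(t))^{\kappa}}\quad\text{if }\kappa<2,\qquad\qquad \int^{\infty}\frac{dt}{t\log t\; f(t)^2\log f(t)}\quad\text{if }\kappa=2 .$$

The largest gatherings therefore have size of order $\log n$ for $\kappa\le1$. Their size is $(\log n)^{1/\kappa+o(1)}$ for $1<\kappa<2$, then $(\log\log n)^{1/2+o(1)}$ for $\kappa=2$, and $3$ beyond.

**Remark 1.4.** The number $q$ is twice the constant found by Gantert, Peres and Shi [13] for the maximal local time of Sinai's walk. As in their work, it comes from the steepest possible valley.

Here is a heuristic explanation. At the $i$-th valley, the arrival times of the walkers are spread over a window of length $i^{1/\kappa}$ if $\kappa<2$, $\sqrt{i\log i}$ if $\kappa=2$, and $\sqrt i$ if $\kappa>2$. A valley retains a walker for a time $r$ with probability about $r^{-\kappa}$. Infinitely many valleys can therefore absorb the lag exactly when $\kappa\le2$. To keep $k$ walkers at once, a valley must be $k$ times deeper than their spread, which gives the integral test. When $\kappa\le1$ such valleys are plentiful, and the binding constraint is to find all the walkers on the same site.

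### 1.2. Sketch of proofs and organisation of the paper

We borrow the following scheme from [23]. The time spent in a valley factorizes into the strength $S$ of its barrier and an exponential functional $R$ of its bottom. The functional $R$ is essentially independent of $S$, and its small values govern the almost sure upper limits. Moreover, rather than stopping at a fixed time, one stops at the first valley above a given level. Its index is geometric, and the valleys before it contribute truncated variables.

In [23] this reversal is applied to the total time spent by one diffusion. We apply it to the quenched *variance* of the time, which measures the lag between walkers (Proposition 2.4). The independence of $R$ and $S$ used there is not available for a general potential. We replace it by Lemma 2.1, which holds without any regularity assumption.

We also use several classical tools: the ladder valleys of Enriquez, Sabot and Zindy [9], the spectral form of birth and death passage times [11, 14], and joint regeneration [2, 19]. The description of quenched fluctuations by weighted exponential variables appears in [7, 17]. The divergence argument of Section 2.2 is in the spirit of Erickson [10].

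*Section 2* treats the case $E\rho^2\ge1$, and proves the first part of Theorem 1.1 and Theorems 1.2 and 1.3. *Section 3* treats the case $E\rho^2<1$. *Section 4* proves the lemmas stated in Section 2.1.

### 1.3. Facts and notations

The positive constants $c,C$ may change from line to line. We write $T^j(x)$ for the hitting time of $x$ by $X^j$, and omit $j$ for a generic walker. The law of a walker started at $x$ is $P^x_\omega$.

The walk is the electrical network with conductance $e^{-V(x)}$ on the edge $\{x,x+1\}$. Its reversible measure is $\pi(x):=e^{-V(x-1)}+e^{-V(x)}$. We use the standard network formulas (see [24]), in particular
$$P^y_\omega(T(z)<T(x))=\frac{\sum_{x\le w<y}e^{V(w)}}{\sum_{x\le w<z}e^{V(w)}}\quad(x<y<z),\qquad P^x_\omega(X_n=y)\le\frac{\pi(y)}{\pi(x)}.\tag{1.1}$$
By the spectral theorem,
$$P^x_\omega(X_{2n}=x)\ \text{ decreases to }\ 2\pi(x)\Big/\sum_y\pi(y).\tag{1.2}$$
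The same holds for the walk reflected in an interval, with its own reversible measure.

Transience gives $\sum_{x\ge0}e^{V(x)}<\infty$ a.s. Hence $V(x)\to-\infty$ as $x\to+\infty$, and $\sum_{x<0}e^{-V(x)}<\infty$ by equality in law.

Any tuple of sites of the same parity can be reached from $(0,\dots,0)$ with positive probability. By the Markov property, it suffices to prove Theorem 1.1 when all walkers start at $0$. We assume this from now on.

Erasing the steps made on edges to the left of $0$ gives a walk reflected at $0$. Let $\tilde T^j(x)$ be its hitting times and $\Xi^j$ the total number of erased steps. Since $\sum_{x<0}\pi(x)<\infty$,
$$0\le T^j(x)-\tilde T^j(x)\le\Xi^j\quad(x\ge0),\qquad E_\omega\Xi<\infty\ \text{ a.s.}\tag{1.3}$$

**Fact 1.5.** *Let $(\mathcal F_i)$ be a filtration, $B_i\in\mathcal F_i$ and $A_i\in\mathcal F_{i+1}$. Suppose that $\mathbb P(A_i\mid\mathcal F_i)\ge a_i$ on $B_i$, where the $a_i\ge0$ are deterministic and $\sum a_i=\infty$. If $\mathbb P(B_i)\ge1-\eta$ for all large $i$, then $\mathbb P(A_i\text{ infinitely often})\ge1-\eta$.*

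Indeed, let $F:=\{\sum a_i\mathbf 1_{B_i}\le L\}$. Then $\sum a_i\mathbb P(F\cap B_i)\le L$, which forces $\mathbb P(F)\le\eta$. Let $L\to\infty$ and apply Lévy's conditional Borel–Cantelli lemma.

## 2. Almost sure behavior when $E\rho^2\ge1$

In this section $E\rho^2\ge1$. Since the walk is transient, this implies $P(\rho>1)>0$.

### 2.1. Traps for the walkers

Let $b_0:=0$ and $b_{i+1}:=\inf\{x>b_i:V(x)<V(b_i)\}$. The $i$-th *valley* is the interval $[b_i,b_{i+1})$, together with the variables $\rho_x$, $b_i<x\le b_{i+1}$. The valleys are i.i.d. With $x$ ranging over $[b_i,b_{i+1})$, define
$$H_i:=\max_x\,(V(x)-V(b_i)),\qquad Y_i:=e^{H_i},\qquad S_i:=\sum_xe^{V(x)-V(b_i)},\qquad R_i^+:=\sum_xe^{V(b_i)-V(x)}.$$
We drop the index when $i=0$. Define also
$$R_i^-:=\sum_{0\le x<b_i}e^{V(b_i)-V(x)},\qquad R_i:=R_i^-+R_i^+,\qquad Q_i:=1+R_i^-,\qquad D_i:=S_iR_i .$$
Note that $Q_i$ depends only on the valleys before $i$, and that $R_i\le Q_iR_i^+$.

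The first lemma says that conditioning a valley to be high does not make it wide. It is proved in Section 4, as are Fact 2.2 and Lemmas 2.3 and 2.5.

**Lemma 2.1.** *For $p,p'\ge1$ there is $C$ such that, for all $r\ge1$ and $i\ge0$,*
$$E[(R^+)^p\mid Y\ge r]\le C,\qquad E[S^p(R^+)^{p'};\,Y\le r]\le C\,E(Y\wedge r)^p,\qquad ER_i^p\le C.$$
*Moreover $EY^2=\infty$.*

Let $G$ be the Green matrix of the reflected walk killed at $b_i$. Let $M_i$ be its largest eigenvalue and put $\Sigma_i^2:=\operatorname{tr}G^2$, with $\Sigma_0:=0$. Let $v_i$ be the variance of $\tilde T(b_i)$ under $P_\omega$, and $t_i$ a median.

**Fact 2.2.** *For $i\ge1$ we have*
$$v_i\le4\Sigma_i^2,\qquad \max_{l<i}Y_l\le M_i\le\Sigma_i,\qquad\sum_{l<i}Y_l^2\le\Sigma_i^2\le5b_i+2v_i,\tag{2.1}$$
*and $v_i\ge M_i^2/2$ if $M_i\ge4$. Furthermore,*
$$E_\omega[\tilde T(b_{i+1})-\tilde T(b_i)]\le2D_i,\qquad \Sigma_i^2\le8\sum_{l\le j<i}S_lR_l^2S_j\,e^{V(b_j)-V(b_l)}.\tag{2.2}$$
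*The first inequality in* (2.2) *also holds for $i=0$.*

**Lemma 2.3.** *There are absolute constants $c,C$ such that the following holds for $\lambda\ge C$, with $w:=\sqrt{v_i\lambda}+M_i\lambda$.*

(a) $P_\omega(|\tilde T(b_i)-t_i|>Cw)\le e^{-\lambda}$.

(b) *If $M_i\ge4$, then $P_\omega(\tilde T(b_i)>t_i+cw)\ge e^{-\lambda}$.*

(c) $\max_nP_\omega(\tilde T(b_i)=n)\le C/\sqrt{v_i}$.

We now stop at the first high valley. For $r\ge1$ put
$$\mathcal N(r):=\min\{i:Y_i>r\},\qquad m(r):=E(Y\wedge r)^2 .$$

**Proposition 2.4.** *For $i,r\ge1$,*
$$E\,\Sigma^2_{i\wedge\mathcal N(r)}\le C\,i\,m(r),\qquad P(\mathcal N(r)<i)\le\frac{i\,m(r)}{r^2},\qquad P(\Sigma_i>r)\le\frac{C\,i\,m(r)}{r^2}.$$

*Proof.* Use (2.2), in which only valleys with $Y_l,Y_j\le r$ occur. By Lemma 2.1 and $R_l\le Q_lR_l^+$, a term with $l=j$ has expectation at most $Cm(r)$.

For $l<j$, bound $e^{V(b_j)-V(b_l)}$ by $e^{V(b_j)-V(b_{l+1})}$. This factor, $S_lR_l^2\mathbf 1_{Y_l\le r}$ and $S_j\mathbf 1_{Y_j\le r}$ are independent. The term therefore has expectation at most
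$$C\,(Ee^{V(b_1)})^{j-l-1}\,(E[Y\wedge r])^2\le C\,(Ee^{V(b_1)})^{j-l-1}\,m(r).$$
Since $Ee^{V(b_1)}<1$, summing gives the first bound. The second follows from $P(Y>r)\le m(r)/r^2$. The third follows from the first two by Markov's inequality. ∎

**Lemma 2.5.** *Under* (H), *$cr^{-\kappa}\le P(Y\ge r)\le Cr^{-\kappa}$ for $r\ge1$. For all $r>0$,*
$$P(D_i>r\mid\text{the valleys before }i)\le CQ_i^\kappa r^{-\kappa},\qquad P(M_i>r)\le C\,i\,r^{-\kappa}.$$

### 2.2. Any number of walkers meet

*Proof of Theorem 1.1(1).* The function $\varphi(r):=r^2/m(r)$ is continuous and non-decreasing on $[1,\infty)$, and tends to infinity. We claim that
$$E\varphi(Y)=\infty.\tag{2.3}$$
The variable $(Y\wedge r)^2/m(r)$ has mean $1$. It is at most $\varphi(Y)$, because $m$ and $\varphi$ are non-decreasing. It tends to $0$ as $r\to\infty$, because $EY^2=\infty$. If (2.3) failed, dominated convergence would give a contradiction.

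Fix $\epsilon\in(0,1)$ and let $r_i:=\inf\{r\ge1:\varphi(r)\ge i/\epsilon\}$. Then $r_i\to\infty$ and
$$\sum_{i\ge1}P(Y\ge r_i)=E\lfloor\epsilon\varphi(Y)\rfloor=\infty.\tag{2.4}$$

Let $\mathcal F_i$ be generated by $(\omega_x)_{x\le b_i}$ and by the $d$ walkers stopped at $b_i$. The $i$-th valley is independent of $\mathcal F_i$. Put
$$\Delta_i:=\max_{j\le d}T^j(b_i)-\min_{j\le d}T^j(b_i),\qquad \bar R_i:=\sum_{x<b_i}e^{V(b_i)-V(x)},$$
and $B_i:=\{\Delta_i\le r_i,\ \bar R_i\le A\}$. We apply Chebyshev's inequality under $P_\omega$ on $\{\mathcal N(r_i)\ge i\}$. Together with (1.3), (2.1) and Proposition 2.4, it gives
$$\limsup_i\mathbb P(\Delta_i>r_i)\le Cd\epsilon .$$
Also $\bar R_i-R_i^-\to0$ a.s. Hence $\limsup_i\mathbb P(B_i^c)\le Cd\epsilon+C/A$.

Let $A_i\in\mathcal F_{i+1}$ be the event that all $d$ walkers are at $b_i$ at time $\max_jT^j(b_i)$, none having yet reached $b_{i+1}$. Let $p_n$ be the kernel of the walk killed at $b_{i+1}$. By (1.1), an excursion from $b_i$ reaches $b_{i+1}$ with probability $\omega_{b_i}/S_i\le1/Y_i$. So $\sum_xp_n(b_i,x)\ge1/2$ when $2n\le Y_i$. For such $n$, reversibility and the Cauchy–Schwarz inequality give
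$$p_{2n}(b_i,b_i)=\pi(b_i)\sum_x\frac{p_n(b_i,x)^2}{\pi(x)}\ge\frac{\pi(b_i)}{4\sum_{x<b_{i+1}}\pi(x)}\ge\frac1{8(\bar R_i+R_i^+)} .$$

By Lemma 2.1 there is $A'$ with $P(R^+\le A'\mid Y\ge r)\ge1/2$ for all $r$. The differences between the arrival times at $b_i$ are even. Therefore, on $B_i$,
$$\mathbb P(A_i\mid\mathcal F_i)\ge\tfrac12\,(8(A+A'))^{-d}\,P(Y\ge r_i).$$
By (2.4) and Fact 1.5, infinitely many $A_i$ occur with probability at least $1-Cd\epsilon-C/A$. Let $\epsilon\to0$ and $A\to\infty$. ∎

### 2.3. The $\limsup$: lower bounds

We assume (H) until the end of Section 2. Given integers $k_i\ge2$, put
$$u_i:=i^{1/\kappa}\log k_i\quad\text{if }\kappa<2,\qquad u_i:=\sqrt{i\log i\,\log k_i}\quad\text{if }\kappa=2 .$$

**Proposition 2.6.** *Let $0<\zeta<1/(\kappa\log(1/q))$. Let $\mathcal I$ be a set of indices on which $k_i\le\zeta\log i$, and suppose that $\sum_{i\in\mathcal I}(k_iu_i)^{-\kappa}=\infty$. Then a.s., for infinitely many $i\in\mathcal I$, the first $k_i$ walkers meet at a time in $[T^1(b_i),T^1(b_{2i})]$.*

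*Proof.* Fix $\epsilon\in(0,q/2)$ such that
$$\zeta\log\frac1{q-2\epsilon}+3\epsilon<\frac1\kappa.\tag{2.5}$$
Let $A$ be large. An integer $L$ will be chosen in terms of $A$ and $\epsilon$. Put
$$n:=\lceil\log^2i\rceil,\qquad a_-:=b_{i-n},\qquad h:=\log(A^3k_iu_i)=O(\log i).$$

*Step 1: the environment before $b_i$.* Let $B_i$ be the event that

- $\sqrt{v_i\log k_i}+M_i\log k_i\le Au_i$ and $R_i^-\le A$;
- $V(a_-)\ge V(b_i)+h$, $\ b_i-a_-\le\log^3i$, and $H_l\le\epsilon\log i$ for $i-n\le l<i$.

The second condition has probability tending to $1$, by the law of large numbers and Lemma 2.5. For the first, note that $m(r)\le Cr^{2-\kappa}$ if $\kappa<2$, and $m(r)\le C\log(2r)$ if $\kappa=2$. By Proposition 2.4, $\Sigma_i/i^{1/\kappa}$ is tight when $\kappa<2$, and $\Sigma_i/\sqrt{i\log i}$ is tight when $\kappa=2$. Lemma 2.5 shows that $M_i/i^{1/\kappa}$ is tight. Using (2.1), we get $P(B_i)\ge1-\eta(A)$ for large $i\in\mathcal I$, where $\eta(A)\to0$ as $A\to\infty$.

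*Step 2: a steep and high valley after $b_i$.* Let $\hat P$ be the law under which the $\rho_x$ are i.i.d. with distribution weighted by $\rho^\kappa$. Put $\mu:=\frac12\hat E\log\rho>0$. Let $y_0:=b_i+L$ and $y_1:=b_i+2L$, and let $a_+$ be the first site after $y_1$ where $V\ge V(b_i)+h$. Let $F_i$ be the event that

- $\rho_x\le\alpha+1/L$ for $b_i<x\le y_0$, and $\rho_x\ge1/\beta-1/L$ for $y_0<x\le y_1$;
- on $[y_1,a_+]$ we have $V(x)-V(y_1)\ge\mu(x-y_1)$, and $V$ never falls by more than $\epsilon\log i$.

Under $\hat P$ the potential stays above the line of slope $\mu$ forever with positive probability, and then $a_+-y_1=O(\log i)$. Since $\hat E\rho^{-\kappa}=1$, a fall of $\epsilon\log i$ within $O(\log i)$ steps has $\hat P$-probability $o(1)$. Changing measure up to $a_+$, and using that the steps are bounded, we obtain for large $i$
$$P(F_i)\ge c(A,L)\,(k_iu_i)^{-\kappa}.$$

For large $L$ we have $y_0=b_{i+L}$ and $a_+<b_{i+L+1}$ on $F_i$. So $F_i$ depends only on the valleys $i,\dots,i+L$. Restrict $i$ to a residue class modulo $L+1$ along which the series diverges. By Fact 1.5, $B_i\cap F_i$ occurs infinitely often with probability at least $1-\eta(A)$.

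*Step 3: the walkers meet.* Fix an environment in $B_i\cap F_i$. Consider the walk reflected in $J:=[a_-,a_+]$, with invariant probability $\hat\pi$. We compute the normalizing sum $\sum_{x\in J}e^{V(y_0)-V(x)}$.

The sites left of $b_i$ contribute at most $A(\alpha+1/L)^L$. Those right of $y_1$ contribute at most $C(1/\beta-1/L)^{-L}$. As $L\to\infty$, the remaining part tends to $\frac\alpha{1-\alpha}+\frac1{1-\beta}$. Moreover $e^{V(y_0)}\pi(y_0)\to1+\alpha$ and $e^{V(y_0)}\pi(y_0+1)\to1+\beta$. We can thus fix $L$ so that $2\hat\pi(y)\ge q-\epsilon$ for some $y\in\{y_0,y_0+1\}$.

The rises of $V$ in $[a_-,y]$ and its falls in $[y,a_+]$ are at most $\epsilon\log i+C$. The mean hitting time of $y$ from any site of $J$ is therefore at most $C|J|^2i^\epsilon$. Let $s:=2\lceil i^{2\epsilon}\rceil$. By Markov's inequality and (1.2), for large $i$, the reflected walk started from any site with the parity of $y$ is at $y$ after $s$ steps with probability at least $q-2\epsilon$.

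Couple each walker, from its arrival at $b_i$, with such a reflected walk until it hits $\{a_-,a_+\}$. Let $t:=\max_{j\le k_i}T^j(b_i)$. During $[t,t+u_i]$ we can make $i^{1/\kappa-3\epsilon}$ successive trials of length $s$. Each one brings all $k_i$ reflected walks to $y$ with conditional probability at least $(q-2\epsilon)^{k_i}$. By (2.5), some trial succeeds with probability $1-o(1)$.

It remains to check that the coupling lasts. Apply Lemma 2.3(a) with $\lambda=A\log k_i$, together with (1.3). The arrival times at $b_i$ then differ by at most $CA^2u_i$, except with probability $2^{1-A}+o(1)$. By (1.1), the probability that some walker hits $\{a_-,a_+\}$ within $CA^2u_i+u_i$ steps of its arrival is at most $Ck_iA^2u_ie^{-h}=C/A$.

The required meeting thus has quenched probability at least $1-C/A-o(1)$. Together with Step 2, infinitely many such meetings occur with probability at least $(1-\eta(A))(1-C/A)$. Let $A\to\infty$. ∎

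*Proof of the lower bound in Theorem 1.2.* Let $\kappa\le1$ and $k_i:=\lfloor\zeta\log i\rfloor$. The series $\sum 1/(i(\log i\log\log i)^\kappa)$ diverges, so Proposition 2.6 applies.

For $s<\kappa$, (2.2) and Lemma 2.5 give $\mathbb E\,\tilde T(b_i)^s\le Ci$. By Borel–Cantelli along dyadic $i$ and (1.3), a.s. $T^1(b_{2i})\le i^{1/\kappa+o(1)}$. Hence $\limsup K_n/\log n\ge\kappa\zeta$. Let $\zeta$ increase to $1/(\kappa\log(1/q))$. ∎

*Proof of Theorem 1.3 when the integral diverges.* The speed is positive and $Eb_1<\infty$. So there is a constant $C_1$ such that a.s. $T^1(b_{2i})\le C_1i$ for large $i$.

Take $k_i:=\lceil f(C_1i)\rceil$, so that $\sum_i(k_iu_i)^{-\kappa}=\infty$. Since $\kappa>1$, the indices with $k_i>\zeta\log i$ contribute a finite sum, and we discard them. Proposition 2.6 gives infinitely many times $n\le C_1i$ with $K_n\ge k_i\ge f(n)$. ∎

### 2.4. The $\limsup$: upper bounds

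*Proof of the upper bound in Theorem 1.2.* Consider all environments with $\alpha\le\rho_x\le1/\beta$ for every $x$. They form a compact set. In any of them,
$$\frac{2\pi(0)}{\sum_x\pi(x)}=\frac{1+\rho_0}{\sum_xe^{-V(x)}}\le\frac{1+\rho_0}{\frac1{1-\beta}+\frac{\rho_0}{1-\alpha}}\le q,$$
because the third expression is monotone in $\rho_0$. Fix $\epsilon>0$. By (1.2) and Dini's theorem, there is $L$ such that $P^x_\omega(X_{2L}=x)\le q+\epsilon$ for all these environments and all $x$. Consequently
$$P_\omega(X_n=x)\le P_\omega(n-2L<T(x)\le n)+q+\epsilon .$$

The first term tends to $0$ as $n\to\infty$, uniformly in $x$. This is clear on bounded sets of sites, and transience handles $x\to-\infty$. For $x>0$, $T(x)$ is a sum of $x$ independent integer variables whose atoms are at most $1-c$. The Kolmogorov–Rogozin inequality [18] then gives $\max_nP_\omega(T(x)=n)\le C/\sqrt x$.

For large $n$ we obtain $P_\omega(K_n\ge k)\le(q+2\epsilon)^{k-1}$ for every $k$. The Borel–Cantelli lemma concludes the proof. ∎

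*Proof of Theorem 1.3 when the integral converges.* In this case $f\to\infty$. Let $N$ run over the powers of $2$, and put
$$\gamma:=1/\kappa,\qquad \ell:=\lceil\log^2N\rceil,\qquad k:=\min(\lfloor f(N)\rfloor,\ell),\qquad h:=(\gamma-0.2)\log N .$$
We show that a.s., for large $N$, the first $k$ walkers do not meet during $[N,2N]$.

*Step 1: good environments.* By the law of large numbers, there is $\delta>0$ such that a.s., for large $N$, walker $1$ spends $[N,2N]$ in valleys with indices in $[2\delta N,2N]$. Put $\bar Y:=\max_{l<\delta N}Y_l$. Put $\sigma:=\bar Y$ if $\kappa<2$, and $\sigma:=\sqrt{N\log N}$ if $\kappa=2$. For a small constant $c_0$, call $\omega$ *good* if:

- **(G1)** $b_{l+1}-b_l\le\ell$ and $R_l\le N^{0.01}$ for $l\le3N$.
- **(G2)** There are no sites $0\le x_1<y_1\le x_2<y_2\le4N\ell$ with $y_2-x_1\le2\ell^2$, $V(y_1)-V(x_1)\ge h$ and $V(y_2)-V(x_2)\ge h$.
- **(G3)** $\bar Y\ge N^{\gamma-0.01}$, and $v_l\ge c_0\sigma^2$ for $\delta N\le l\le3N$.

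Almost every environment is good for all large $N$. For (G1), use $P(b_1>n)\le(E\rho^{\kappa/2})^n$ and Lemma 2.1. For (G2), a given rise has probability at most $e^{-\kappa h}$, so a union bound gives a failure probability of at most $N^{-0.2+o(1)}$. For (G3), Lemma 2.5 gives
$$P(\bar Y<r)\le\exp(-cNr^{-\kappa})\qquad(r\ge1).\tag{2.6}$$
The bound on $v_l$ then follows from Fact 2.2 when $\kappa<2$. When $\kappa=2$, Chebyshev's inequality shows that a.s. $\sum_{l<\delta N}(Y_l\wedge N^{1/4})^2\ge cN\log N$ for large $N$. We conclude by (2.1), since $b_{3N}=O(N)$.

Two further properties hold a.s. for large $N$. First, $\max_{j\le k}\Xi^j\le N^{0.1}$, by (1.3) and Borel–Cantelli. Second, none of the first $k$ walkers visits $x-\ell$ after hitting a site $x\in[0,4N\ell]$. Indeed, by (1.1), a given backtrack has annealed probability at most $C(E\rho)^\ell$, and $E\rho<1$.

*Step 2: reduction to the dominant valleys.* Define
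$$\mathcal O(l,l'):=\Big\{\max_{j\le k}\tilde T^j(b_l)\le\min_{j\le k}\tilde T^j(b_{l'})+N^{0.1}\Big\}.$$
By Step 1, a meeting in valley $l$ implies $\mathcal O(l,l+\ell+1)$.

Consider the same event for only $d$ of the walkers. It forces the last arrival time at $b_l$ to lie in $[\tilde T^j(b_l),\tilde T^j(b_{l'})+N^{0.1}]$ for each of the other $d-1$ walkers. Under $P_\omega$, the variable $\tilde T(b_{l'})-\tilde T(b_l)$ is independent of $\tilde T(b_l)$. By Lemma 2.3(c), (G3) and (2.2), the probability of this event is at most
$$d\,\Big[\frac C\sigma\Big(N^{0.1}+\sum_{l\le j<l'}D_j\Big)\Big]^{d-1}.\tag{2.7}$$

Call the valley $l$ *dominant* if $D_l\ge N^{\gamma-0.1}$. If none of $l,\dots,l+\ell$ is dominant, (2.7) with $d=30$ gives $P_\omega(\mathcal O(l,l+\ell+1))\le N^{-2}$. These bounds are summable over $l$ and $N$. Otherwise $\mathcal O(l,l+\ell+1)\subset\mathcal O(l'-\ell,l'+\ell+1)$ for a dominant $l'\in[l,l+\ell]$. It remains to bound the probability of
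$$\mathcal O_l:=\mathcal O(l-\ell,l+\ell+1)$$
for dominant $l\in[2\delta N,2N+\ell]$.

*Step 3: one walker is late and another one leaves early.* Let $\omega$ be good and $l$ dominant. By (G1), a valley with $H_j<h$ has $D_j\le N^{\gamma-0.18}$. So $H_l\ge h$, and by (G2) all other valleys within distance $\ell$ of $l$ have height less than $h$. Their total mean crossing time is at most $N^{\gamma-0.1}$.

Put $u:=c_1\sigma\log k$ if $\kappa<2$, and $u:=c_1\sigma\sqrt{\log k}$ if $\kappa=2$. For $c_1$ small, Lemma 2.3(b) with $\lambda=\frac12\log k$ gives
$$P_\omega\big(\tilde T(b_{l-\ell})>t_{l-\ell}+2u\big)\ge k^{-1/2}.\tag{2.8}$$
We claim that
$$P_\omega\big(\tilde T(b_{l+\ell+1})\le t_{l-\ell}+u\big)\ge c\min(1,u/D_l).\tag{2.9}$$

To see this, cut the crossing of valley $l$ into excursions from $b_l$. Each reaches $b_{l+1}$ with probability $\omega_{b_l}/S_l\in[c/S_l,1-c]$. An excursion stopped at $b_{l+1}$ has mean duration at most $2R_l$. An unsuccessful one therefore has conditional mean duration at most $CR_l$.

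The successful excursion visits a site $x\in(b_l,b_{l+1})$ a mean number of times equal to the diagonal Green function of that interval. This is at most
$$\pi(x)\min\Big(\sum_{b_l\le z<x}e^{V(z)},\ \sum_{x\le z<b_{l+1}}e^{V(z)}\Big)\le C\ell e^h .$$
The last inequality holds because $V$ cannot exceed $V(x)+h$ on both sides of $x$. Since $V(b_l)\le V(x)$, that would contradict (G2). The successful excursion thus has mean duration at most $N^{\gamma-0.1}$.

Success occurs within the first $\lfloor c_2u/R_l\rfloor$ excursions with probability at least $c\min(1,u/D_l)$. Recall that $u\ge cN^{\gamma-0.01}$. For $c_2$ small, given this event, $\tilde T(b_{l+\ell+1})-\tilde T(b_{l-\ell})$ has mean at most $u/2$. Markov's inequality and the definition of $t_{l-\ell}$ give (2.9).

If one walker realizes the event in (2.8) and another realizes the event in (2.9), then $\mathcal O_l$ fails. We apply this to the walkers $5,\dots,k$, and apply (2.7) to the first four. By independence under $P_\omega$,
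$$P_\omega(\mathcal O_l)\le C\min(1,D_l/\sigma)^3\,\big(e^{-c\sqrt k}+e^{-cku/D_l}\big).\tag{2.10}$$

*Step 4: averaging.* The variables $\sigma$ and $u$ depend only on the valleys before $l$. By Lemma 2.5, and since $\kappa<3$, the right-hand side of (2.10) has expectation at most
$$C\,E[Q_l^\kappa\sigma^{-\kappa}]\,\big(e^{-c\sqrt k}+(ku/\sigma)^{-\kappa}\big).$$
If $\kappa<2$, Cauchy–Schwarz, Lemma 2.1 and (2.6) give $E[Q_l^\kappa\sigma^{-\kappa}]\le C/N$. If $\kappa=2$, this expectation is at most $C/(N\log N)$.

Summing over $l$ gives $C(k\log k)^{-\kappa}$ in the first case and $C/(k^2\log k\,\log N)$ in the second. By the hypothesis on $f$, these bounds are summable over dyadic $N$. The Borel–Cantelli lemma concludes the proof. ∎

## 3. Almost sure behavior when $E\rho^2<1$

Fix $d\ge2$. Call $x\ge0$ a *cut site* if none of the $d$ walkers ever jumps from $x$ to $x-1$. This event has a probability $p>0$ that does not depend on $x$. Under $\mathbb P$ it is independent of $(\omega_y)_{y<x}$ and of the walkers stopped at $x$.

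If a candidate $x$ fails to be a cut site, take as next candidate the first $x'>x$ such that the failure is visible on the paths stopped at $x'$. Each candidate succeeds with conditional probability $p$. So there are infinitely many cut sites $\nu_1<\nu_2<\cdots$.

If $x$ is a cut site, the cut sites before it are determined by the paths stopped at $x$. The independence above then shows that the vectors
$$\tau_n:=\big(T^j(\nu_{n+1})-T^j(\nu_n)\big)_{j\le d},\qquad n\ge1,$$
are i.i.d. and independent of $(T^j(\nu_1))_{j\le d}$. Their coordinates are exchangeable. Write $|\cdot|$ for the maximum norm.

**Lemma 3.1.** $\mathbb E|\tau_1|^2<\infty$.

*Proof.* We use the branching process of Kesten, Kozlov and Spitzer [15]. Let $Z_n$ be the total number of jumps from $x-n$ to $x-n-1$ made by the $d$ walkers before they hit $x$. Then $Z_0=0$. Given $Z_n=z$, with $n<x$, the variable $Z_{n+1}$ is a sum of $z+d$ conditionally independent geometric variables whose common mean is a fresh copy of $\rho$.

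Extend this Markov chain to all $n$ and let $\nu$ be its first return time to $0$. Given that $0$ is a cut site, the next one is $x$ exactly when $\nu=x$ and no walker steps back from $x$. The last event has probability $p$, which cancels the conditioning. Hence $|\tau_1|$ is stochastically bounded by $\sum_{n<\nu}(1+2Z_n)$.

Since $E\rho^2<1$, there are $\gamma<1$ and $C_0$ such that
$$\mathbb E[Z_{n+1}^2\mid Z_n=z]=(z+d)^2E\rho^2+(z+d)E(\rho+\rho^2)\le\gamma z^2+C_0 .$$
Choose $z_0$ with $(1-\gamma)z_0^2\ge2C_0$. For $z\le z_0$ the chain jumps to $0$ with probability at least $\eta:=E\omega_0^{z_0+d}$. Put $B:=1+2C_0/\eta$ and $g(z):=z^2+B$. Then
$$\mathbb E[g(Z_{n+1});Z_{n+1}\ne0\mid Z_n=z]\le\begin{cases}\gamma z^2+(1-\eta/2)B,&z\le z_0,\\[2pt] \frac{1+\gamma}2z^2+B,&z>z_0.\end{cases}$$
The right-hand side is at most $\gamma'g(z)$ for some $\gamma'<1$. So $\mathbb E[g(Z_n);\nu>n]\le B\gamma'^{\,n}$, and Minkowski's inequality concludes the proof. ∎

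*Proof of Theorem 1.1(2).* The lag vector
$$\Lambda_n:=\big(T^j(\nu_n)-T^1(\nu_n)\big)_{2\le j\le d}$$
is a random walk on $(2\mathbb Z)^{d-1}$. Its steps are centered by exchangeability, and have finite variance by Lemma 3.1. They generate the whole lattice, since with positive probability a block has length $2$ and only walker $j$ steps back in it, exactly once.

For $d\le3$ this walk is recurrent, so it visits $0$ infinitely often [22, §8]. Each such visit is a meeting.

It remains to treat $d=4$. Then $\sup_z\mathbb P(\Lambda_n=z)\le Cn^{-3/2}$ by [22, §7]. Walker $j$ is in $[\nu_n,\nu_{n+1})$ exactly during $[T^j(\nu_n),T^j(\nu_{n+1}))$. A meeting in this block therefore requires $|\Lambda_n|\le|\tau_n|$. Since $\tau_n$ is independent of $\Lambda_n$,
$$\sum_n\mathbb P(|\Lambda_n|\le|\tau_n|)\le C\,\mathbb E\sum_n\min\big(1,|\tau_1|^3n^{-3/2}\big)\le C\,\mathbb E|\tau_1|^2<\infty .$$
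Only finitely many blocks contain a meeting. By transience there are finitely many meetings in total. ∎

## 4. Some lemmas

### 4.1. Properties of the valleys

*Proof of Lemma 2.1.* For an integer $k\ge0$, let $n_k$ be the number of sites $x\in[0,b_1)$ with $V(x)\in[k,k+1)$. We first show that, uniformly in $k,n$ and $h\ge0$,
$$P(n_k\ge n,\ H\ge h)\le Ce^{-cn}P(H\ge h).\tag{4.1}$$

We use two observations. First, since $V\to-\infty$, there is $n_0$ with $P(V(x)<-1\text{ for all }x\ge n_0)\ge1/2$. So, from any starting level, the number of visits of $V$ to a given unit interval has a uniform exponential tail.

Second, let $\phi(z)$ be the probability that the potential started from $z\ge0$ reaches $[h,\infty)$ before becoming negative. The function $\phi$ is non-decreasing. Since $P(\rho>1)>0$, a bounded number of positive steps can raise the level by $1$. Hence $\phi(z)\ge c\,\phi(z+1)$.

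On the event in (4.1), at least $n/2$ visits to $[k,k+1)$ occur either from the first passage in $[h,\infty)$ onwards, or before it. By the Markov property, the first case has probability at most $Ce^{-cn}P(H\ge h)$. Stopping at the $\lceil n/2\rceil$-th visit shows that the second has probability at most
$$Ce^{-cn}P(n_k\ge1)\,\phi(k+1).$$
Since $P(H\ge h)\ge P(n_k\ge1)\phi(k)$, this proves (4.1).

All moments of $n_k$ under $P(\,\cdot\mid H\ge h)$ are thus bounded, uniformly in $k$ and $h$. As $R^+\le\sum_kn_ke^{-k}$, Minkowski's inequality gives the first bound of the lemma.

For an integer $h$, we have $S\le\sum_{k\le h}n_ke^{k+1}$ on $\{H<h+1\}$. Hence
$$E[S^p(R^+)^{p'};\ h\le H<h+1]\le Ce^{ph}P(H\ge h).$$
Summing over $0\le h\le\log r$ gives the second bound.

Next, $R_i^-\le\sum_{l<i}R_l^+e^{V(b_i)-V(b_{l+1})}$, and each term is a product of independent factors. Since $Ee^{pV(b_1)}<1$, Minkowski's inequality gives the third bound.

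Finally, suppose that $EY^2<\infty$. Then $ES^2<\infty$ by the second bound. Decomposing over the valleys,
$$\sum_{x\ge0}(E\rho^2)^x=E\sum_{x\ge0}e^{2V(x)}\le\frac{ES^2}{1-Ee^{2V(b_1)}}<\infty ,$$
which contradicts $E\rho^2\ge1$. ∎

### 4.2. Passage times

*Proof of Fact 2.2.* Write $b=b_i$. The reflected walk has reversible measure $\tilde\pi$, where $\tilde\pi(0)=1$ and $\tilde\pi(x)=\pi(x)$ for $x\ge1$. Put $\Pi(z):=\sum_{0\le x\le z}\tilde\pi(x)$. For $z$ in valley $l$ we have $\Pi(z)\le2e^{-V(b_l)}R_l$.

The Green matrix is
$$G(x,y)=\tilde\pi(y)\sum_{z=x\vee y}^{b-1}e^{V(z)} .$$
Hence the mean time to go from $z$ to $z+1$ is $e^{V(z)}\Pi(z)$, and
$$\Sigma_i^2=\sum_{0\le z,z'<b}e^{V(z)+V(z')}\,\Pi(z\wedge z')^2 .$$
Grouping the sites by valleys gives (2.2). The matrix $G$ is self-adjoint and positive on $\ell^2(\tilde\pi)$, and $G(b_l,b_l)\ge Y_l$ for $l<i$. This gives $\max_lY_l\le M_i\le\Sigma_i$ and $\sum_lY_l^2\le\Sigma_i^2$.

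Let $\theta_j$ be the eigenvalues of the transition matrix restricted to $\{0,\dots,b-1\}$. By [14], see also [11],
$$E_\omega z^{\tilde T(b)}=\prod_j\frac{(1-\theta_j)z}{1-\theta_jz}.$$
The spectrum is symmetric because the walk has period $2$. Pairing opposite eigenvalues gives
$$\tilde T(b)\overset{\mathcal L}=b+2\sum_{j:\,\theta_j>0}\Gamma_j,\qquad\Gamma_j\text{ independent},\qquad P_\omega(\Gamma_j\ge n)=\theta_j^{2n}.\tag{4.2}$$
Thus
$$v_i=\sum_{\theta_j>0}\frac{4\theta_j^2}{(1-\theta_j^2)^2},\qquad \Sigma_i^2=\sum_j\frac1{(1-\theta_j)^2},\qquad M_i=\frac1{1-\max_j\theta_j}.$$
For $0<\theta<1$ we have $1-\theta\le1-\theta^2\le2(1-\theta)$ and $(1-\theta^2)^{-2}\le1+2\theta^2(1-\theta^2)^{-2}$. The remaining inequalities follow. ∎

*Proof of Lemma 2.3.* Drop the index $i$. Let $W:=\tilde T(b)-E_\omega\tilde T(b)$ and $\psi(s):=\log E_\omega e^{sW}$. The median is within $\sqrt v$ of the mean. By (4.2),
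$$\psi''(s)=\sum_{\theta_j>0}\frac{4\theta_j^2e^{2s}}{(1-\theta_j^2e^{2s})^2},\qquad\text{and}\qquad 1-\theta_j^2\ge1/M .$$
Therefore $\psi(s)\le3vs^2$ for $|s|\le1/(8M)$, and $\psi(s)\ge vs^2/2$ for $s\ge0$. Chernoff's inequality gives (a).

For (b), suppose first that $\sqrt{v\lambda}\ge4M\lambda$. Take $s:=\frac15\sqrt{\lambda/v}$, so that $2s\le1/(8M)$. The Paley–Zygmund inequality gives
$$P_\omega\Big(W\ge\frac{vs}2-\frac{\log2}s\Big)\ge P_\omega\big(e^{sW}\ge\tfrac12e^{\psi(s)}\big)\ge\tfrac14e^{-\psi(2s)}\ge\tfrac14e^{-\lambda/2},$$
which implies (b) for large $\lambda$. Otherwise, use the lack of memory of the variable $\Gamma_j$ with the largest $\theta_j$:
$$P_\omega(\tilde T(b)\ge t+2n)\ge\tfrac12(1-1/M)^{2n}\ge\tfrac12e^{-4n/M}.$$
Taking $n=\lfloor M\lambda/8\rfloor$ proves (b).

For (c), let $v^{(j)}$ be the variance of $2\Gamma_j$. If some $v^{(j)}\ge v/3$, the largest atom of $\Gamma_j$ is $1-\theta_j^2\le C/\sqrt v$, and (c) follows. Otherwise we can split the indices into two groups, each carrying at least a third of $v$. Since $|E_\omega e^{\mathrm is\Gamma_j}|^{-2}=1+v^{(j)}\sin^2(s/2)$, the characteristic function of $\sum_j\Gamma_j$ has modulus at most $(1+\frac v3\sin^2(s/2))^{-1}$. Fourier inversion gives (c). ∎

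*Proof of Lemma 2.5.* Let $x_h$ be the first site $x\ge0$ with $V(x)\ge h$. With $\hat P$ as in Section 2.3,
$$P(H\ge h)=\hat E\big[e^{-\kappa V(x_h)};\ x_h<b_1\big].$$
The overshoot is bounded and $\hat P(b_1=\infty)>0$, which gives the tail of $Y$.

By Lemma 2.1, for $r\ge1$,
$$P(SR^+>r)\le P(Y>r)+r^{-3}E[(SR^+)^3;Y\le r]\le Cr^{-\kappa}.$$
The bound is trivial for $r<1$. Since $D_i\le Q_iS_iR_i^+$, the estimate for $D_i$ follows.

The discrete Hardy inequality (see Miclo [16]) states that
$$M_i\le4\max_{0\le x<b_i}\Pi(x)\sum_{z=x}^{b_i-1}e^{V(z)} .$$
Hence $M_i\le8\max_{l<i}(D_l+R_lU_{l+1})$, where $U_l:=\sum_{z\ge b_l}e^{V(z)-V(b_l)}$. The variable $U_{l+1}$ is independent of $R_l$ and has the law of $U_0=\sum_jS_je^{V(b_j)}$. Choose $\gamma<1$ with $\gamma^\kappa>Ee^{\kappa V(b_1)}$. Then
$$P(U_0>r)\le\sum_jP\big(S_je^{V(b_j)}>(1-\gamma)\gamma^jr\big)\le Cr^{-\kappa}\sum_j\big(\gamma^{-\kappa}Ee^{\kappa V(b_1)}\big)^j\le Cr^{-\kappa}.$$
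Since $R_l$ has bounded moments, a union bound over $l<i$ concludes the proof. ∎
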